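\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbf N}
\newcommand{\zl}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\Ex}[1]{\medskip\noindent{\bf Example #1.}}
\newcommand{\Rem}{\medskip\noindent{\bf Remark.} }

\title{Contractions along general families:\\
the Saletan criterion beyond the linear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cari\~nena, Grabowski and Marmo determined when a product of sections of a
vector bundle can be contracted along a linear family $\zl I+N$, and left
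open the case of a general family $U(\zl)$. We extend their criterion, and
their formula for the limit, to every smooth family whose determinant
vanishes to finite order in $\zl$. This includes all analytic families,
and no constant rank assumption is made. For regular smooth families of
any order we characterize the Taylor series of contractions. In finite
dimension, finite order is exactly the range in which the Taylor series
can guarantee a limit, apart from one elementary class of products.
Finally, for bidifferential products, an arbitrary continuous family is
equivalent at each point to finitely many polynomial ones, so that
finitely many torsions decide convergence in this case too.
\end{abstract}

\section{Introduction}

Let $\A$ be a real topological vector space with a continuous bilinear
product $\mu(X,Y)=X*Y$. A continuous family $U(\zl)$ of linear maps of
$\A$, invertible for $\zl\ne0$, transports $\mu$ to the isomorphic
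products
\begin{equation}\label{def}
X*_U^\zl Y=U(\zl)^{-1}\bigl(U(\zl)X*U(\zl)Y\bigr).
\end{equation}
These may converge as $\zl\to0$ although $U(0)$ is singular, and the limit
is then called a {\it contraction} of $\mu$. The basic question is to
decide from $U$ and $\mu$ whether this happens, and to compute the limit.

For finite-dimensional Lie algebras and $U(\zl)=\zl I+N$, the answer is
due to Saletan \cite{Sa}, who extended the work of \.In\"on\"u and Wigner
\cite{IW}. Cari\~nena, Grabowski and Marmo \cite[Theorem 2]{CGM} solved
the problem for the same families and any product of sections of a vector
bundle $E$. Their condition is that the Nijenhuis torsion $T_N\mu$ take
values in $N(\Gamma(E^1))$, where $E^1$ is the Riesz component of $E$ on
which $N$ is invertible. In their last section they leave open the case of
general, or even differentiable, dependence on $\zl$.

In finite dimension, criteria are also known for certain families with two
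powers of $\zl$ \cite{LN,Ku} and for diagonal families \cite{DM}. The
latter do not give all contractions \cite{PP}. Normal forms of linear
families, with further references, can be found in \cite{Po2}. The
description of orbit closures by lattices over a valuation ring is
classical \cite{GO}, and the relation to deformations is studied in
\cite{WW}. These methods do not directly cover vector bundles, where the
product may involve derivatives, the degeneracy of $U$ may change from
point to point, and the limit has to be smooth.

We show here that the criterion of \cite{CGM} holds, in the same form, for
every smooth family whose determinant has a zero of finite order in $\zl$.
The tensor $N$ is replaced by a companion tensor $\N$ on a direct sum $F$
of copies of $E$. The Nijenhuis torsion is replaced by the remainder
$T_P\mu$ in a division by a polynomial $P$ read off from $U$. The
contraction exists if and only if
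\[
T_P\mu\quad\hbox{takes values in}\quad \N(\Gamma(F^1)).
\]
This is Theorem 1, proved in Section 2. The examples of Section 3 show
that it yields contractions which cannot be obtained from linear families,
or from families of any fixed degree, even by iteration.

We then drop the hypothesis of finite order. Section 4 determines what the
Taylor series of a regular smooth family says about the limit (Theorems 2
and 3). In Section 5 differentiability is dropped as well, and convergence
at a point along any continuous family is reduced to finitely many
instances of Theorem 1 (Theorem 4).

Section 6 deals with identities, Lie algebroids and convergence of
derivatives. Section 7 covers families with poles and operations with
several inputs and outputs.

\section{Nonlinear contractions of products of sections}

Throughout, $E$ is a smooth real vector bundle of rank $n$ over a manifold
$M$, and $\A=\Gamma(E)$. Spaces of smooth sections carry their Fr\'echet
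topology. A {\it product} is a bilinear map $\mu:\A\times\A\to\A$ such
that $(X,Y)\mapsto(X*Y)_p$ is continuous for every $p\in M$. By the closed
graph and Banach--Steinhaus theorems, $\mu$ is then jointly continuous.
Finite-dimensional algebras are the case in which $M$ is a point.

\begin{definition}
A {\sl family} is a continuous curve $U(\zl)$ in $\Gamma(\End E)$, defined
near $\zl=0$, such that for each $p$ the map $U(\zl)_p$ is invertible for
all sufficiently small $\zl\ne0$. It {\sl contracts} $\mu$ on an open set
$\Omega\subset M$ if, for all $X,Y\in\A$, the expression (\ref{def})
converges at each point of $\Omega$ and the limit $\mu_U(X,Y)=X*_UY$ is
smooth on $\Omega$. If $\Omega$ is not mentioned, then $\Omega=M$.
\end{definition}

This is the sense in which limits are taken in the proof of
\cite[Theorem 2]{CGM}. The Taylor series at $\zl=0$ of a smooth curve is
denoted by a hat. A smooth family has {\it finite order} if
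$\det\hat U_p\ne0$ for every $p$. Every family that is analytic in $\zl$
has finite order.

We begin with a monic polynomial family
\[
P(\zl)=N_0+\zl N_1+\dots+\zl^mN_m,\qquad N_m=I,\quad m\ge1.
\]
Put $F=E^{\oplus m}$. We identify $R=(R_0,\dots,R_{m-1})\in F$ with the
polynomial $R(\zl)=\sum\zl^jR_j$ and write $\pi R=R_{m-1}$. The {\it
companion tensor} $\N:F\to F$ is given by
\begin{equation}\label{comp}
(\N R)(\zl)=P(\zl)\pi R-\zl R(\zl),\quad\hbox{that is,}\quad
(\N R)_j=N_j\pi R-R_{j-1},
\end{equation}
where $R_{-1}=0$. Its Riesz decomposition at $p$ is
\[
F_p=F^1_p\oplus F^2_p,\qquad F^1_p=\im\N_p^{mn},\quad F^2_p=\ker\N_p^{mn}.
\]
The dimensions of the summands may depend on $p$. Let
$\Gamma(\Omega,F^1)$ be the space of smooth sections of $F$ over $\Omega$
with all values in $F^1$. For $R\in F_p^1$, we write $\N^{-1}R$ for the
unique preimage of $R$ in $F_p^1$.

\begin{lemma}
Let $R$ be a smooth section of $F$ over $\Omega$.

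(a) The vector $P(\zl)_p^{-1}R(\zl)_p$ is bounded as $\zl\to0$ if and only
if $R_p\in F^1_p$. It then tends to $\pi\N^{-1}R_p$.

(b) The limit exists at all points of $\Omega$ and is smooth if and only
if $R\in\N(\Gamma(\Omega,F^1))$.
\end{lemma}

\begin{pf}
(a) We omit $p$. For small $t\ne0$ put $S=(tI+\N)^{-1}R$. By (\ref{comp}),
$R(\zl)=(t-\zl)S(\zl)+P(\zl)\pi S$. Setting $\zl=t$ gives
\begin{equation}\label{res}
P(t)^{-1}R(t)=\pi(tI+\N)^{-1}R,
\end{equation}
a form of the classical resolvent formula for matrix polynomials
\cite{GLR}. Write $R=R^1+R^2$ with $R^i\in F^i$. The contribution of $R^1$
to (\ref{res}) tends to $\pi\N^{-1}R^1$. That of $R^2$ is the finite sum
\[
\sum_{k\ge0}(-1)^kt^{-k-1}\pi\N^kR^2,
\]
which is bounded only if all its coefficients vanish. Suppose that
$R^2\ne0$, and let $j$ be its degree as a polynomial. Then
$\N^kR^2=(-\zl)^kR^2$ for $k\le m-1-j$, so $\pi\N^{m-1-j}R^2\ne0$. Thus
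boundedness is equivalent to $R^2=0$.

(b) If $R=\N\tau$ with $\tau\in\Gamma(\Omega,F^1)$, the limit is the
smooth section $\pi\tau$. Conversely, suppose that the limit $Z$ exists
and is smooth. By (a), we can define $\tau_p=\N^{-1}R_p\in F_p^1$ at every
point, and $\pi\tau=Z$. Formula (\ref{comp}) gives
\[
\tau_{m-1}=Z,\qquad \tau_{j-1}=N_jZ-R_j\quad(1\le j<m).
\]
Hence $\tau$ is smooth.
\end{pf}

Since $P$ is monic, there is a unique division with remainder
\begin{equation}\label{div}
P(\zl)X*P(\zl)Y=P(\zl)\sum_{j=0}^m\zl^j\delta_j+\sum_{j=0}^{m-1}\zl^jT_j,
\qquad \delta_j,T_j\in\A.
\end{equation}
With $G_j=\sum_{a+b=j}N_aX*N_bY$, the coefficients are computed, starting
from $\delta_m$, by
\[
\delta_j=G_{m+j}-\sum_{i=j+1}^mN_{m+j-i}\delta_i,\qquad
T_j=G_j-\sum_{i=0}^jN_{j-i}\delta_i.
\]
We define the {\it derived product} and the {\it torsion} of $P$ by
\[
\delta_P\mu(X,Y)=\delta_0\in\A,\qquad
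T_P\mu(X,Y)=(T_0,\dots,T_{m-1})\in\Gamma(F).
\]
Then (\ref{div}) says that
\begin{equation}\label{split}
X*_P^\zl Y=\delta_P\mu(X,Y)+O(\zl)+P(\zl)^{-1}\sum_{j<m}\zl^jT_j,
\end{equation}
and Lemma 1 applies to the last term. Other families will be replaced by
monic polynomials in the following way.

\begin{definition}
A monic polynomial family $P$ is a {\sl model} of a family $U$ on $\Omega$
if for each $p\in\Omega$ there is an integer $q\ge0$ such that
$U(\zl)_p^{-1}=O(\zl^{-q})$ and $U(\zl)-P(\zl)=o(\zl^q)$ in
$\Gamma(\End E)$.
\end{definition}

A monic polynomial is its own model. If $U$ is of class $C^q$ in $\zl$ and
$U(\zl)_p^{-1}=O(\zl^{-q})$ for each $p\in\Omega$, then Taylor's formula
provides the model
\begin{equation}\label{trunc}
P(\zl)=\sum_{j=0}^q\frac{\zl^j}{j!}\,U^{(j)}(0)+\zl^{q+1}I.
\end{equation}
For a smooth family of finite order, let $d(p)$ be the order of
$\det\hat U_p$. The sets $\Omega_q=\{p:d(p)\le q\}$ are open and exhaust
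$M$. By Cramer's rule, (\ref{trunc}) is a model on $\Omega_q$. If $M$ is
compact or $U$ is polynomial, then $\Omega_q=M$ for large $q$.

Let $P$ be a model of $U$, and let $p$ and $q$ be as in Definition 2. At
$p$ we have $U^{-1}P=I+o(1)$. Hence, for curves $G$ and $H$ in $E_p$,
\begin{equation}\label{compare}
G-H=o(\zl^q)\quad\Longrightarrow\quad U^{-1}G=(I+o(1))P^{-1}H+o(1).
\end{equation}
Continuity of $\mu$ gives
\[
UX*UY-PX*PY=(U-P)X*UY+PX*(U-P)Y=o(\zl^q).
\]
By (\ref{compare}), one of $(X*_U^\zl Y)_p$ and $(X*_P^\zl Y)_p$ converges
exactly when the other does, and the limits agree. Together with
(\ref{split}) and Lemma 1, this proves our main theorem. Its last
assertion is the limit of $U(X*_U^\zl Y)=UX*UY$.

\begin{theorem}
Let $\mu$ be a product on $\A$, let $U$ be a family, and let $P$ be a
model of $U$ on an open set $\Omega$. In particular, $U$ may be any smooth
family of finite order, with $\Omega=\Omega_q$ and $P$ given by
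(\ref{trunc}).

(a) For $p\in\Omega$, the limit of $(X*_U^\zl Y)_p$ exists if and only if
$T_P\mu(X,Y)_p\in F^1_p$. It is then the value at $p$ of
\begin{equation}\label{main}
\delta_P\mu(X,Y)+\pi\N^{-1}T_P\mu(X,Y).
\end{equation}

(b) The family $U$ contracts $\mu$ on $\Omega$ if and only if
\[
T_P\mu(X,Y)|_\Omega\in\N(\Gamma(\Omega,F^1))\qquad\hbox{for all }X,Y\in\A.
\]
In that case $X*_UY$ is given by (\ref{main}), and
$U(0)(X*_UY)=U(0)X*U(0)Y$ on $\Omega$.
\end{theorem}

\Rem For $U=P=\zl I+N$ we have $F=E$, $\N=N$, $\pi=I$ and
\[
\delta_0=NX*Y+X*NY-N(X*Y),\qquad T_0=NX*NY-N\delta_0.
\]
So Theorem 2 of \cite{CGM} is the case $m=1$ of part (b).

\section{Examples}

In multiplication tables, products that are not listed are zero.

\Ex1 Let $\A=C^\infty(\R)$ with $f*g=f'g'$, and let
$P=\zl^2+\zl\psi+\varphi$ with $\varphi,\psi\in\A$. Then
$\N(R_0,R_1)=(\varphi R_1,\psi R_1-R_0)$, and the division gives
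\begin{align*}
\delta_P\mu(f,g)&=\varphi f'g'+\varphi'(fg)'+\psi'^2fg,\\
T_P\mu(f,g)&=\bigl(\varphi'^2-\varphi\psi'^2,\;
2\varphi'\psi'-\psi\psi'^2\bigr)fg.
\end{align*}
For $\varphi=x^4$ and $\psi=x^2$ we have $F^1_x=F_x$ if $x\ne0$, and
$F^1_0=0$. The torsion equals $\N(0,12x^2fg)$, so the contraction exists
and is $x^4f'g'+4x^3(fg)'+16x^2fg$.

For $\varphi=x^2$ and $\psi=bx$, the distribution $F^1$ is the same and the
torsion is $\N(0,(4-b^2)fg)$. The contraction exists exactly for $b=\pm2$,
and it is
\[
x^2f'g'+2x(fg)'+4fg.
\]
This product appears in \cite[Example 2]{CGM} with the family $\zl+x^2$,
but along that family it is the limit only for $x\ne0$. In fact, no linear
family $\zl a+\varphi$ gives it on all of $\R$. The coefficient of $f'g'$
would force $\varphi=x^2$, hence $a(0)\ne0$, and then
$(1*^\zl1)(0)=\zl a'(0)^2/a(0)$ tends to $0$ rather than $4$.

\Ex2 The $q$ derivatives used in (\ref{trunc}) are all needed. On $\R^3$
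let $e_1*e_2=e_3$, and for $q\ge1$ take
\[
U(\zl)=\diag\bigl(1,\ \zl^q,\ \zl^q(2+\sin\log|\zl|)\bigr).
\]
This family is of class $C^{q-1}$, has inverse $O(\zl^{-q})$, and differs
by $O(\zl^q)$ from $\diag(1,\zl^q,\zl^q)$. The latter contracts the
product, whereas $e_1*_U^\zl e_2=e_3/(2+\sin\log|\zl|)$ has no limit.

\Ex3 No fixed degree suffices for Lie algebras. Let $k\ge3$, and let
$X_{ij}$, $i<j$, be the standard basis of $\mathfrak{so}(k)$. The family
$X_{ij}\mapsto\zl^{j-i}X_{ij}$ contracts $\mathfrak{so}(k)$ to the Lie
algebra of strictly upper triangular matrices. Let $U$ be any polynomial
family, of degree $m$, with this limit.

The Killing form of $*_U^\zl$ is the pull-back by $U(\zl)$ of a definite
form, and it tends to zero. Hence $U(0)=0$. The iterated $*_U^\zl$-bracket
of $X_{i,i+1},\dots,X_{j-1,j}$ tends to $X_{ij}$, and its image under
$U(\zl)$ is $O(\zl^{j-i})$. So $\det U$ vanishes to order at least
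$\sum_{i<j}(j-i)=\binom{k+1}3$. Its degree is at most $m\binom k2$, and
therefore $m\ge(k+1)/3$. For $k=3$ this is Saletan's observation \cite{Sa}
that no linear family contracts $\mathfrak{so}(3)$ to the Heisenberg
algebra.

\Ex4 The degree may have to be exponential in the dimension, even if
contractions are composed. For $n\ge3$, let $\mathcal B$ be $\R^n$ with
\[
e_i*e_i=e_{i+1}\quad(i\le n-2),\qquad e_{n-1}*e_{n-1}=e_n+e_1.
\]
The family $e_i\mapsto\zl^{2^{i-1}}e_i$ contracts $\mathcal B$ to the
nilpotent algebra $\mathcal B_0$ with $e_i*e_i=e_{i+1}$ for $i<n$. Note
that $\mathcal B=\mathcal C\oplus\R e_n$, where $\R e_n$ is the
annihilator and $\mathcal C=\mathcal B*\mathcal B$ has the basis
$e_1+e_n,e_2,\dots,e_{n-1}$. Squaring permutes this basis cyclically, so
no nonzero element of $\mathcal C$ has square zero.

Let $U$ be a polynomial family of degree $m$ contracting $\mathcal B$ to
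$\mathcal B_0$. Since $U(0)$ is a homomorphism from a nilpotent algebra,
the $\mathcal C$-component of $U(0)e_1$ is zero. Put $y_1=e_1$ and
$y_{i+1}=y_i*_U^\zl y_i$. Then $y_i\to e_i$, and
$Uy_i=O(\zl^{2^{i-1}})$ for $2\le i\le n$. Thus
$\det U=O(\zl^{2^n-2})$, and
\[
m\ge(2^n-2)/n.
\]

We next count derivations, by differentiating the relations which say that
distinct basis vectors have product zero. A derivation of $\mathcal C$ is
diagonal, and each eigenvalue is twice the preceding one around the cycle,
so it is zero. The derivations of $\mathcal B$ therefore form a line. A
derivation of $\mathcal B_0$ maps the generator $e_1$ into
$\R e_1+\R e_n$, so these derivations form a space of dimension at most
two. A contraction to a non-isomorphic algebra raises this dimension,
because the boundary of a semialgebraic orbit has smaller dimension than
the orbit (the same argument is used in \cite{Po1}). Hence every chain of
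contractions from $\mathcal B$ to $\mathcal B_0$ changes the isomorphism
class exactly once, and the bound on $m$ applies to that step.

\section{Smooth families of arbitrary order}

We now allow $\det\hat U_p=0$. Let $r(p)$ be the rank of $\hat U_p$ over
$\R((\zl))$, and let $d(p)$ be the least order of its minors of size
$r(p)$, with $d(p)=0$ if $r(p)=0$. A smooth function is {\it flat} if its
Taylor series in $\zl$ at $\zl=0$ vanishes.

\begin{definition}
A smooth family is {\sl regular} if $r$ and $d$ are constant and
$U(\zl)_p$ is invertible for all $(p,\zl)$ with $\zl\ne0$ in some
neighbourhood of $M\times\{0\}$.
\end{definition}

The last requirement is automatic when $r=n$ and $d$ is constant. For
$\zl I+N$ this is the regularity of \cite{CGM}. In finite dimension every
smooth family is regular. We extend $\mu$ to $\A[[\zl]]$ by the Cauchy
product and consider the condition
\begin{equation}\label{sub}
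\hat U\A[[\zl]]\ \hbox{ is a subalgebra of }\ \A[[\zl]].
\end{equation}
It is equivalent to $\hat UX*\hat UY\in\hat U\A[[\zl]]$ for all
$X,Y\in\A$. For families of finite order in finite dimension it is the
familiar lattice condition, cf.\ \cite{GO}.

\begin{theorem}
Let $U$ be a regular smooth family and $\mu$ a product.

(a) If $U$ contracts $\mu$, then (\ref{sub}) holds.

(b) If (\ref{sub}) holds and $U$ has finite order, then $U$ contracts
$\mu$. Moreover, $X(\zl)*_U^\zl Y(\zl)$ extends smoothly to a
neighbourhood of $M\times\{0\}$ for all smooth curves $X(\zl),Y(\zl)$ in
$\A$.

(c) Whatever the order of $U$, condition (\ref{sub}) holds if and only if
some regular smooth family $V$ with $\hat V=\hat U$ contracts $\mu$.
\end{theorem}

\begin{pf}
We first put $U$ in block diagonal form. By regularity,
$\Lambda^rU(\zl)=\zl^dw(\zl)$ with $w$ smooth and $w(0)$ nowhere zero. The
Smith normal form of $\hat U_p$ over $\R[[\zl]]$ shows that
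\[
w(0)_p=(\xi_1\wedge\dots\wedge\xi_r)\otimes(v_1\wedge\dots\wedge v_r)
\]
for some $\xi_i\in E_p^*$ and $v_i\in E_p$. The spaces
$K_p=\bigcap\ker\xi_i$ and $L_p=\sum\R v_i$ are determined by $w(0)_p$.
Their Pl\"ucker coordinates are smooth, so they form smooth subbundles.
Choose complements $K'$ and $L'$ and write
\[
U=\begin{pmatrix}A&B\\C&D\end{pmatrix}:\ K'\oplus K\longrightarrow
L\oplus L'.
\]
Some blocks are absent if $r=0$ or $r=n$.

In local frames, $\det A$ is $\zl^d$ times a function that does not vanish
at $\zl=0$. So $\zl^dA^{-1}$ is smooth on a neighbourhood $\mathcal W$ of
$M\times\{0\}$. Up to sign, the entries of $A^{-1}B$ and $CA^{-1}$ are
minors of $U$ of size $r$ divided by $\det A$, and are therefore smooth on
$\mathcal W$. The entries of $S=D-CA^{-1}B$ are minors of size $r+1$
divided by $\det A$, so $S$ is smooth and flat. On $\mathcal W$ we have
\begin{equation}\label{block}
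U=g\begin{pmatrix}A&0\\0&S\end{pmatrix}h,\qquad
g=\begin{pmatrix}I&0\\CA^{-1}&I\end{pmatrix},\quad
h=\begin{pmatrix}I&A^{-1}B\\0&I\end{pmatrix}.
\end{equation}

For a smooth curve $G$ in $\A$, write $g^{-1}G=(G_1,G_2)\in L\oplus L'$.
Since $\zl^dA^{-1}G_1$ is smooth, $A^{-1}G_1$ extends smoothly to $\zl=0$
as soon as it is bounded at each point. Taking Taylor series in
(\ref{block}), we obtain
\begin{equation}\label{member}
\hat G\in\hat U\A[[\zl]]\quad\Longleftrightarrow\quad
A^{-1}G_1\hbox{ is smooth and }G_2\hbox{ is flat.}
\end{equation}

(a) Let $G=UX*UY$. Then $(G_1,G_2)=\diag(A,S)\,h\,(X*_U^\zl Y)$. As
$X*_U^\zl Y$ is bounded at each point, so is $A^{-1}G_1$, and $G_2$ is
flat. Now apply (\ref{member}).

(b) Here $U=A$. Apply (\ref{member}) to $G=UX(\zl)*UY(\zl)$.

(c) One implication is (a) applied to $V$. For the other, assume
(\ref{sub}). Evaluating $S$ at $(p,\zl(p))$, for a sufficiently small
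positive smooth function $\zl(p)$, gives a bundle isomorphism
$S_0:K\to L'$. Let $\chi$ be a smooth function supported in $\mathcal W$
and equal to $1$ near $M\times\{0\}$. Put
\[
U^\circ=U-\diag(0,\chi S),\qquad V=U^\circ+\ep(\zl)\diag(0,S_0),
\]
where $\ep$ is a flat function, positive for small $\zl\ne0$, still to be
chosen. Then $\hat V=\hat U$, and $V=g\diag(A,\ep S_0)h$ near
$M\times\{0\}$. So $V$ is a regular family.

Let $G=U^\circ X*U^\circ Y$. By (\ref{sub}) and (\ref{member}),
$A^{-1}G_1$ is smooth and $G_2$ is flat. We have $VX*VY=G+\ep H$ with $H$
smooth, and hence
\[
h\,(X*_V^\zl Y)=\bigl(A^{-1}G_1+\ep A^{-1}H_1,\ \
S_0^{-1}(\ep^{-1}G_2+H_2)\bigr).
\]
All terms other than $\ep^{-1}G_2$ are smooth at $\zl=0$. It remains to
find one $\ep$ such that $\ep^{-1}G_2\to0$ for all $X$ and $Y$. We use the
standard device of dominating countably many flat functions by a single
one, cf.\ \cite{To}.

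Let $\|\cdot\|_k$ be the $C^k$ norm on the $k$th set of a compact
exhaustion of $M$. For each $k$ there is a $k'$ with
$\|X*Y\|_k\le c\,\|X\|_{k'}\|Y\|_{k'}$. The Leibniz rule gives a bound of
the same form for every $\zl$-derivative of $G_2$, on an interval of $\zl$
that depends only on $k$. Since $G_2$ is flat, Taylor's formula yields on
that interval
\[
\|G_2(\zl)\|_k\le c_{j,k}|\zl|^j\|X\|_{k'}\|Y\|_{k'}\qquad(j\ge0),
\]
with constants independent of $X$ and $Y$. Choose non-negative integers
$\nu_i\to\infty$ so slowly that, for each $k$, we have
$c_{\nu_i+2,k}\le2^i$ for all large $i$. Take a smooth $\theta\ge0$ with
compact support in $\R\setminus\{0\}$ and $\theta=1$ on
$\frac12\le|\zl|\le1$. Put
\[
\ep(\zl)=\sum_{i\ge0}2^{-i\nu_i}\theta(2^i\zl).
\]
The series converges uniformly with all derivatives and each term vanishes
near $0$, so $\ep$ is smooth and flat. For $2^{-i-1}\le|\zl|\le2^{-i}$ we
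have $\ep\ge2^{-i\nu_i}$. For large $i$ this gives
$\|\ep^{-1}G_2\|_k\le2^{-i}\|X\|_{k'}\|Y\|_{k'}$, as required.
\end{pf}

The passage from $U$ to $V$ in (c) cannot be avoided. In finite dimension
this is true for every series of infinite order, and for every product
outside one elementary class.

\begin{theorem}
Let $\A=\R^n$, and let $\hat U$ be a formal power series of matrices with
$\det\hat U=0$. All smooth families with Taylor series $\hat U$ contract
$\mu$ if and only if
\begin{equation}\label{elem}
X*Y=\alpha(X)Y+\beta(Y)X
\end{equation}
for some linear forms $\alpha$ and $\beta$.
\end{theorem}

\begin{pf}
For the product (\ref{elem}) we have
$X*_U^\zl Y=\alpha(UX)Y+\beta(UY)X$, which converges along any family. If
$n=1$, every product is of this form, so let $n\ge2$.

Suppose first that every hyperplane is a subalgebra. Then so is every
subspace. Thus $X*X=\gamma(X)X$, and comparing two coordinates shows that
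$\gamma$ is linear. For $X\ne0$, left multiplication by $X$ preserves
every line of $\A/\R X$, so it acts there as a scalar $\alpha(X)$. Its
trace on $\A$ is $\gamma(X)+(n-1)\alpha(X)$, whence $\alpha$ is linear.
For fixed $Y$, the linear map $X\mapsto X*Y-\alpha(X)Y$ preserves every
line, so it is a scalar $\beta(Y)$. This gives (\ref{elem}).

Now assume that $\mu$ is not of the form (\ref{elem}). Some hyperplane is
not a subalgebra, so the homogeneous polynomial
\[
\Phi(g)=\sum_{i,j<n}\det(ge_1,\dots,ge_{n-1},\,ge_i*ge_j)^2
\]
is nonzero at some matrix $Q$. By the Smith normal form and Borel's lemma,
there are smooth invertible matrices $g(\zl),h(\zl)$ with
\[
\hat U=\hat g\,\diag(\zl^{a_1},\dots,\zl^{a_r},0,\dots,0)\,\hat h,
\qquad r<n.
\]
Put $\ep=e^{-1/\zl^2}$. For each large integer $l$, the polynomial
$t\mapsto\Phi(g(1/l)+t\ep(1/l)Q)$ has a nonzero leading coefficient.
Choose a real $t$ that is a root of none of them, and replace $g$ by
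$g+t\ep Q$. This does not change $\hat g$. Let $\gamma_{ij}(\zl)$ be the
last coordinate of $g^{-1}(ge_i*ge_j)$. At each $\zl=1/l$ with $l$ large,
some $\gamma_{ij}$ with $i,j<n$ is now nonzero.

Take $\Delta=\diag(\zl^{a_1},\dots,\zl^{a_r},\ep,\dots,\ep,\eta)$, with
$\eta$ flat and positive for $\zl\ne0$. For $i,j<n$, the last coordinate
of $e_i*_{g\Delta}^\zl e_j$ is $\Delta_{ii}\Delta_{jj}\gamma_{ij}/\eta$.
We can choose $\eta$ so small at the points $1/l$ that these quotients are
not all bounded. Since $h(0)$ is invertible, the family $g\Delta h$ does
not contract $\mu$. Its Taylor series is $\hat U$.
\end{pf}

\Rem For a finite-dimensional algebra not of the form (\ref{elem}), there
are thus exactly three possibilities for the smooth families with a given
Taylor series $\hat U$.
\begin{itemize}
\item If (\ref{sub}) fails, none of them contracts $\mu$.
\item If (\ref{sub}) holds and $\det\hat U\ne0$, all of them do, with the
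same limit.
\item If (\ref{sub}) holds and $\det\hat U=0$, some do and some do not.
\end{itemize}

\Ex5 Regularity is needed in Theorem 2(c). On the trivial plane bundle
over $\R$, take the fibrewise product $e_1*e_1=x^2e_2$ and
$U=\diag(1,x^2+e^{-1/\zl^2})$. All products lie in $\hat U\A[[\zl]]$, so
(\ref{sub}) holds. But for any family $V$ with $V(0)=U(0)$, the limit of
$e_1*_V^\zl e_1$ is $e_2$ for $x\ne0$ and $0$ for $x=0$.

\section{Continuous families}

For a merely continuous family there is no Taylor polynomial to use.
Nevertheless, convergence is still governed by torsions of polynomial
families. That a single contraction of a finite-dimensional algebra can be
realized by a power series is a standard consequence of curve selection
(cf.\ \cite{GO} for the algebraic version). In the next theorem the
polynomial families do not depend on the product, and they also detect
divergence.

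We write $j^k_p$ for the $k$-jet at $p$. A curve $u(\zl)$ in a
finite-dimensional vector space is {\it non-oscillating} if every real
polynomial in its coordinates has constant sign, possibly zero, for all
small $\zl>0$. This holds whenever the coordinates lie in a Hardy field
containing $\R$. In particular it holds if they are built from $\zl$ and
real constants by arithmetic operations, exponentials and logarithms.

\begin{theorem}
Let $U$ be any family, $p\in M$ and $k\ge0$. There are monic polynomial
families $P_1,\dots,P_s$ with $P_i(0)=U(0)$, their number bounded in terms
of $n$, $k$ and $\dim M$, with the following property. For every
bidifferential product $\mu$ of order at most $k$ in each argument, and
all $X,Y\in\A$ and $Z\in E_p$,
\[
\lim_{\zl\to0}(X*_U^\zl Y)_p=Z
\]
if and only if, for each $P=P_i$, we have $T_P\mu(X,Y)_p\in F_p^1$ and the
value of (\ref{main}) at $p$ is $Z$.

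The same statement holds for the limit $\zl\to0^+$. In that case one can
take $s=1$ if $j^k_pU(\zl)$ is non-oscillating.
\end{theorem}

The proof uses a theorem of van den Dries and Lewenberg \cite{DL}. Let $T$
be a complete o-minimal theory extending that of real closed fields.
Consider the pairs consisting of a model of $T$ and a proper elementary
substructure that is Dedekind complete in it. The theorem says that the
theory of these pairs is complete. We take for $T$ the theory of the real
field with a constant for each real number, and obtain the following.

\begin{quote}
{\it If $\mathcal R_1$ and $\mathcal R_2$ are real closed fields properly
containing $\R$, then the pairs $(\mathcal R_1,\R)$ and
$(\mathcal R_2,\R)$ satisfy the same first-order sentences in the language
of ordered fields with real constants and a predicate for $\R$.}
\end{quote}

\begin{pf}
Let $\mathcal J$ be the space of $k$-jets at $p$ of sections of $\End E$,
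and let $\bar u$ be the value at $p$ of $u\in\mathcal J$. Let $\V$ be the
finite-dimensional space of rational maps
\[
f(u)=\bar u^{-1}Q(u),
\]
where $Q:\mathcal J\to E_p$ is a polynomial map of degree at most two. For
all $\mu,X,Y,Z$ as in the statement, $\V$ contains the map
$u\mapsto\bar u^{-1}(uX*uY)_p-Z$. For a family $V$, let $\V(V)$ be the
subspace of those $f$ for which $f(j^k_pV(\zl))\to0$. By Theorem 1(a), it
suffices to find $P_i$ with $\V(U)=\bigcap_i\V(P_i)$.

Let $\omega$ be an ultrafilter on a small punctured interval, converging
to $0$. Let $\V_\omega$ be the subspace of those $f$ for which
$f(j_p^kU(\zl))\to0$ along $\omega$. Then $\V(U)$ is the intersection of
all the $\V_\omega$, and hence of at most $\dim\V$ of them. So it is
enough to find, for a fixed $\omega$, a monic polynomial $P$ with
$P(0)=U(0)$ and $\V(P)=\V_\omega$.

The ultrapower $\mathcal R_1$ of $\R$ along $\omega$ is a real closed
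field properly containing $\R$. The curve $j^k_pU(\zl)$ defines an element
$u\in\mathcal J\otimes\mathcal R_1$ such that
\begin{itemize}
\item[(i)] $\det\bar u\ne0$, and $u-j^k_pU(0)$ is infinitesimal;
\item[(ii)] for every $f\in\V$, the vector $f(u)$ is infinitesimal if and
only if $f\in\V_\omega$.
\end{itemize}
The existence of such a $u$ is a first-order sentence about
$(\mathcal R_1,\R)$. Indeed, an infinitesimal is an element smaller in
absolute value than every positive real, the quantifier over $\V$ is a
finite string of quantifiers over $\R$, and $\V_\omega$ is defined by
finitely many real linear equations.

The same sentence therefore holds for the real closed field
$\mathcal R_2$ of convergent real Puiseux series in a positive
infinitesimal $t$. Take a solution there and substitute for $t$ a suitable
positive integer power of $\zl$. By (i), we get an analytic curve $u(\zl)$
in $\mathcal J$ with $u(0)=j_p^kU(0)$ and $\bar u(\zl)^{-1}=O(\zl^{-q})$
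for some $q\ge0$. Each $f(u(\zl))$ is meromorphic, so by (ii) it tends to
zero exactly when $f\in\V_\omega$.

Choose tensors $N_0=U(0),N_1,\dots,N_q$ whose $k$-jets at $p$ are the
first $q+1$ Taylor coefficients of $u$, and put
$P=\sum_{j\le q}\zl^jN_j+\zl^{q+1}I$. Then $j_p^kP=u+O(\zl^{q+1})$, so
\[
f(j^k_pP(\zl))=(I+O(\zl))\bigl(f(u(\zl))+O(\zl)\bigr)\qquad(f\in\V).
\]
Hence $\V(P)=\V_\omega$.

For one-sided limits we use ultrafilters on $\zl>0$. Suppose that
$j_p^kU$ is non-oscillating. For $f\in\V$ and $c>0$, the inequality
$|f(j^k_pU(\zl))|^2<c$ becomes polynomial after multiplication by
$(\det U_p)^2$. It thus holds either for all small $\zl>0$ or for none of
them. So $\V_\omega$ does not depend on $\omega$, and one $P$ suffices.
\end{pf}

In finite dimension, Theorem 4 says that an arbitrary continuous family
contracts $\mu$ to $\mu_0$ if and only if each of $P_1,\dots,P_s$ does.
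The next two examples concern the limits of this reduction.

\Ex6 One polynomial family need not suffice. Let $U$ be the family of
Example 2 with $q=1$. For a matrix $B$ put $X*Y=X_1BY$, where $X_1$ is the
first coordinate of $X$. A family $V$ with $V(0)=U(0)$ contracts this
product exactly when $V^{-1}BV$ converges. For $U$ this holds for the
matrix units $E_{22},E_{33}$ and fails for $E_{23},E_{32}$, also as
$\zl\to0^+$. For any $V$ we have
$\|V^{-1}E_{ij}V\|=|V^{-1}e_i|\,|V^Te_j|$, and so
\[
\|V^{-1}E_{23}V\|\,\|V^{-1}E_{32}V\|=\|V^{-1}E_{22}V\|\,\|V^{-1}E_{33}V\|.
\]
If $V$ is polynomial and the right side is bounded, one of the two
matrices on the left has no pole, and therefore converges.

\Ex7 Over a manifold, families of infinite order give limits that no
smooth family of finite order gives. On the trivial plane bundle over
$\R$, let $X*Y=x^2X_1Y'$. Then
\[
X*_V^\zl Y=x^2(VX)_1\,(Y'+V^{-1}V'Y).
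\]
The regular smooth family $\diag\bigl(1,e^{-1/\zl^2}/(x^2+\zl^2)\bigr)$
has the limit $X_1(x^2Y'-2xY_2e_2)$. Suppose that a smooth family $V$ of
finite order has the same limit. Sections $Y$ vanishing at $x\ne0$ show
that $(Ve_1)_1\to1$ there. Taking constant $Y$ and then the trace gives
$x^2(\det V)'/\det V\to-2x$. Let $v(x)$ be the first coefficient of
$\det\hat V$ that is not identically zero. Then $(x^2v)'=0$ wherever
$x^2v\ne0$. Since $x^2v$ is continuous and vanishes at $0$, it vanishes
identically, a contradiction.

\section{Identities and convergence under contraction}

Preservation of identities is stated for linear families in
\cite[Theorem 10]{CGM}, and Lie algebroids are treated in
\cite[Theorem 12]{CGM}. Both statements extend to our setting. Some care
is needed, because pointwise limits cannot in general be substituted into
differential operators.

\begin{theorem}
Suppose that a smooth family $U$ of finite order contracts a
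bidifferential product $\mu$. Then $\mu_U$ satisfies every polynomial
identity of $\mu$. If $\mu$ is a Lie algebroid bracket with anchor $a$,
then $\mu_U$ is a Lie algebroid bracket with anchor $a\circ U(0)$, and the
torsion $T_P\mu$ of any monic polynomial $P$ is a section of
$\Lambda^2E^*\otimes F$.
\end{theorem}

\begin{pf}
The order $d(p)$ is upper semicontinuous with non-negative integer values,
so it is locally constant on a dense open set. Both $\mu$ and $\mu_U$ are
local and have smooth values. It therefore suffices to check identities on
small open sets where $U$ is regular and $U(\zl)$ is invertible for all
small $\zl\ne0$.

On such a set, Theorem 2(a,b) shows that $X(\zl)*_U^\zl Y(\zl)$ is smooth
for smooth curves $X(\zl),Y(\zl)$. Its value at $0$ is $X(0)*_UY(0)$,
because $X(\zl)-X(0)$ and $Y(\zl)-Y(0)$ are $\zl$ times smooth curves. By
induction, every iterated $*_U^\zl$-product tends to the corresponding
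$*_U$-product. The products $*_U^\zl$ are isomorphic to $\mu$, so the
identities of $\mu$ pass to the limit.

For a Lie algebroid,
\[
UX*U(fY)=f\,(UX*UY)+U\bigl(a(UX)(f)\,Y\bigr).
\]
Applying $U^{-1}$ and letting $\zl\to0$ gives the Leibniz rule with anchor
$a\circ U(0)$. This anchor preserves brackets by Theorem 1(b). With $P$ in
place of $U$, the last term is divisible by $P$ and leaves no remainder in
(\ref{div}). So $T_P\mu$ is $C^\infty(M)$-linear in $Y$, and it is clearly
skew-symmetric.
\end{pf}

For analytic families we can also describe convergence in the topology of
$\A$, without assuming regularity. We use the following division theorem
\cite[Ch.~VI, Theorem 1.1]{Ma}. A smooth function on an open subset of a
Euclidean space is a smooth multiple of a given real analytic function if,
at every point, the Taylor series of the former is a multiple of that of
the latter.

\begin{theorem}
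Let $M$, $E$ and $(p,\zl)\mapsto U(\zl)_p$ be real analytic, with $U(\zl)$
everywhere invertible for $\zl\ne0$. For any product $\mu$ and any
$X,Y\in\A$, the following are equivalent:

(i) $X*_U^\zl Y$ converges in $\A$;

(ii) $j^k_p(X*_U^\zl Y)$ is bounded as $\zl\to0$, for each $p$ and $k$;

(iii) $X*_U^\zl Y$ extends to a smooth curve in $\A$ through $\zl=0$.
\end{theorem}

\begin{pf}
Only (ii)$\Rightarrow$(iii) needs proof. Work in an analytic chart and
trivialization, and put $G=UX*UY$ and $Z=U^{-1}G$. Fix a point $p$. Each
derivative $\partial_x^\alpha Z(p,\zl)$ is a smooth function of $\zl$
divided by a power of $\det U(\zl)_p$, which has finite order. Being
bounded, it extends smoothly to $\zl=0$.

The Taylor series of these derivatives are the coefficients, up to the
factors $\alpha!$, of a formal series $\tilde Z$ in $x-p$ and $\zl$. By the
Leibniz rule applied to $UZ=G$, the Taylor series of $G$ at $(p,0)$ is
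that of $U$ times $\tilde Z$. Thus the components of
$\operatorname{adj}(U)G$ are formally divisible by $\det U$ at $(p,0)$.
The same is trivially true where $\zl\ne0$. By the division theorem, $Z$
extends smoothly.
\end{pf}

\Rem Condition (ii) is again a sequence of torsion conditions. Indeed, $U$
induces on the bundle of $k$-jets of $E$ a family whose determinant is a
power of $\det U$, and (\ref{compare}) and Lemma 1 apply to this family and
to a Taylor polynomial of $j^k(UX*UY)$. Condition (iii) exhibits the
products $*_U^\zl$ as a smooth deformation of $\mu_U$.

\section{Families with poles and operations with several outputs}

Some contractions require unbounded families \cite{Po1}. Also, operations
$\A^{\otimes k}\to\A^{\otimes l}$ with $k,l>1$ are not treated in
\cite{CGM}, and coproducts are treated there only for regular $N$. Lemma 1
covers all these cases.

Let $E^{\boxtimes l}$ be the external tensor power of $E$, a bundle over
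$M^l$, and let $\mu:\A^k\to\Gamma(E^{\boxtimes l})$ be continuous and
$k$-linear. Let $U=\zl^{-b}V$, where $b\ge0$ is an integer and $V$ is a
smooth family of finite order. Then
\[
(U^{\otimes l})^{-1}\mu(UX_1,\dots,UX_k)=W^{-1}G,
\]
where $W=\zl^{bk}V^{\otimes l}$ and $G=\zl^{bl}\mu(VX_1,\dots,VX_k)$.

The family $W$ is smooth of finite order. Let $P$ be its model
(\ref{trunc}) on $\Omega_q\subset M^l$, with companion tensor $\N$ on $F$.
Divide any polynomial $H$ satisfying $G-H=o(\zl^q)$ by $P$, to get
$H=P\delta+T$ with $\deg T\le q$. Then (\ref{compare}) and Lemma 1 give
the following.

\begin{theorem}
The section $(U^{\otimes l})^{-1}\mu(UX_1,\dots,UX_k)$ has a smooth
pointwise limit on $\Omega_q$ if and only if
$T|_{\Omega_q}\in\N(\Gamma(\Omega_q,F^1))$. The limit is then
$\delta(0)+\pi\N^{-1}T$.
\end{theorem}

\section{Conclusions}

The Nijenhuis torsion is the remainder of $P(\zl)X*P(\zl)Y$ on division by
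$P(\zl)=\zl I+N$. Read in this way, the criterion of Saletan and of
Cari\~nena, Grabowski and Marmo holds for all smooth families of finite
order, with arbitrary singularities along the base. For regular families
of infinite order, the subalgebra condition (\ref{sub}) is necessary, and
it is sufficient up to a flat correction which cannot in general be
omitted. For continuous families and bidifferential products, convergence
at a point is decided by finitely many polynomial torsions.

Two restrictions remain. Theorem 4 is an existence statement at each
point. It gives no procedure for finding the $P_i$, and over a manifold
the smoothness of the limit has to be checked separately; Example 7 shows
that no global reduction to finite order is possible. Also, we have not
characterized the Taylor series of contractions that are both non-regular
and of infinite order. By Example 5, condition (\ref{sub}) does not
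suffice for them.

\begin{thebibliography}{99}

\bibitem{CGM} J.~F. Cari\~nena, J. Grabowski and G. Marmo, Contractions:
Nijenhuis and Saletan tensors for general algebraic structures, {\it J.
Phys. A} {\bf 34} (2001), 3769--3789; arXiv:math/0103103.

\bibitem{DM} H.~D. Doebner and O. Melsheimer, On a class of generalized
group contractions, {\it Nuovo Cimento A} {\bf 49} (1967), 306--311.

\bibitem{DL} L. van den Dries and A.~H. Lewenberg, $T$-convexity and tame
extensions, {\it J. Symbolic Logic} {\bf 60} (1995), 74--102.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, {\it Matrix
Polynomials}, Academic Press, 1982.

\bibitem{GO} F. Grunewald and J. O'Halloran, A characterization of orbit
closure and applications, {\it J. Algebra} {\bf 116} (1988), 163--175.

\bibitem{IW} E. \.In\"on\"u and E.~P. Wigner, On the contraction of groups
and their representations, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 39}
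(1953), 510--524.

\bibitem{Ku} M. Kupczy\'nski, On the generalized Saletan contractions,
{\it Commun. Math. Phys.} {\bf 13} (1969), 154--162.

\bibitem{LN} M. L\'evy-Nahas, Deformation and contraction of Lie algebras,
{\it J. Math. Phys.} {\bf 8} (1967), 1211--1222.

\bibitem{Ma} B. Malgrange, {\it Ideals of Differentiable Functions},
Oxford University Press, 1966.

\bibitem{Po1} D.~R. Popovych, Contractions with necessarily unbounded
matrices, arXiv:1401.5456.

\bibitem{Po2} D.~R. Popovych, Canonical forms for matrices of Saletan
contractions, arXiv:1507.00781.

\bibitem{PP} D.~R. Popovych and R.~O. Popovych, Lowest dimensional example
on non-universality of generalized In\"on\"u--Wigner contractions, {\it J.
Algebra} {\bf 324} (2010), 2742--2756.

\bibitem{Sa} E.~J. Saletan, Contraction of Lie groups, {\it J. Math.
Phys.} {\bf 2} (1961), 1--21.

\bibitem{To} J.-C. Tougeron, {\it Id\'eaux de fonctions
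diff\'erentiables}, Springer, 1972.

\bibitem{WW} E. Weimar-Woods, Contractions, generalized In\"on\"u--Wigner
contractions and deformations of finite-dimensional Lie algebras, {\it
Rev. Math. Phys.} {\bf 12} (2000), 1505--1529.

\end{thebibliography}
\end{document}
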